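\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\seg}[1]{[\![#1]\!]}
\newcommand{\bef}{\vartriangleleft}

\title{A short proof of the coupling between the Aldous--Pitman\\ and Bertoin fragmentations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
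Kortchemski \& Th\'evenin showed that a Brownian continuum random tree with a Poissonian rain of cuts determines a Brownian excursion which, under a linear drift, produces the same fragment masses at all times. We give a short proof of their theorem. The excursion is obtained by integrating the times at which pairs of points are separated. On a uniform Cayley tree, a Jacobian computation shows that the same formula gives exactly a random walk excursion with exponential steps. The separation times are slopes of convex minorants of this walk, and this relation passes to the limit. Neither the cut-tree nor any earlier result on the two fragmentations is needed.
\end{abstract}

\section{Introduction}

\paragraph{Cutting random trees.}
The deletion of the edges of a random tree in a random order has been studied since Meir \& Moon \cite{MM70}. For a uniform labelled tree, the sizes of the pieces, read backwards in time, evolve as an additive coalescent \cite{Pit99}. When the tree grows, one obtains in the limit a fragmentation of a unit mass, which is the standard additive coalescent up to a reversal and a change of time. This limit has two classical descriptions.

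\paragraph{The Aldous--Pitman construction.}
Let $\cT$ be the Brownian continuum random tree (CRT), coded by twice a standard Brownian excursion, with root $\rho$, mass measure $\mu$ and length measure $\lambda$. Given $\cT$, the \emph{Poissonian rain} $\cP$ is a Poisson process on $\cT\times\R_+$ with intensity $\lambda\otimes\dd t$. An atom $(c,t)$ is a cut which falls on $c$ at time $t$, and $\cP_t$ denotes the set of points cut during $[0,t]$. Aldous \& Pitman \cite{AP98} consider the ranked masses of the connected components of $\cT\setminus\cP_t$.

\paragraph{The Bertoin construction.}
For a continuous function $f:[0,1]\to\R$ and $t\ge0$, write $f_t(s)=f(s)-ts$. The \emph{excursion intervals} of $f_t$ are the connected components of $\{s\in[0,1]: f_t(s)>\min_{[0,s]}f_t\}$. Bertoin \cite{Ber00} considers their ranked lengths when $f$ is a standard Brownian excursion, and shows that this process in $t$ has the same law as that of Aldous \& Pitman.

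\paragraph{The coupling.}
Our purpose is to give a short proof of the following theorem \cite[Theorem 1.1]{KT24}.

\begin{thm}[Kortchemski \& Th\'evenin]\label{thm:main}
\leavevmode
\begin{itemize}
\item[(i)] Let $\cT$ be a Brownian CRT with Poissonian rain $\cP$. There is a standard Brownian excursion $F=F_{(\cT,\cP)}$, which is a measurable function of $(\cT,\cP)$, such that almost surely, for all $t\ge0$, the ranked masses of the components of $\cT\setminus\cP_t$ equal the ranked lengths of the excursion intervals of $F_t$.
\item[(ii)] Let $\be$ be a standard Brownian excursion and let $(V_i)_{i\ge1}$ be i.i.d.\ uniform variables on $[0,1]$, independent of $\be$. There is a Brownian CRT with Poissonian rain $(\cT,\cP)$, which is a measurable function of $\be$ and $(V_i)_{i\ge1}$, such that $F_{(\cT,\cP)}=\be$ almost surely.
\end{itemize}
\end{thm}

We obtain $F$ from a closed formula. For $x,y\in\cT$, let $\seg{x,y}$ be the segment joining them and $x\wedge y$ their most recent common ancestor. Define their \emph{separation time} and a relation $\bef$ by
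\begin{equation}\label{eq:tau}
\tau(x,y)=\inf\{t\ge0:\cP_t\cap\seg{x,y}\neq\emptyset\},
\qquad
x\bef y\iff\tau(x\wedge y,y)<\tau(x\wedge y,x).
\end{equation}
Thus $x\bef y$ when the cut which separates $x$ from $y$ leaves $x$ on the side of the root. Set
\begin{equation}\label{eq:hg}
h(y)=\mu\{x:x\bef y\},\qquad g(y)=\int_{\{x:\,x\bef y\}}\tau(x,y)\,\mu(\dd x).
\end{equation}
Then $F$ is the unique continuous function such that
\begin{equation}\label{eq:F}
F(h(y))=g(y)\qquad\text{for $\mu$-almost every }y.
\end{equation}
It is the same function as in \cite{KT24}; see Remark \ref{rk:pacman}.

The proof starts by applying \eqref{eq:tau}--\eqref{eq:F} to a uniform Cayley tree whose edges are cut at independent uniform times. Listed in the order $\bef$, the cutting times have a density which is, up to a constant, a product of fragment sizes. The same product is the Jacobian of the map from the cutting times to the values of $g$. These values are therefore uniform on a polytope, and this makes them a random walk excursion. Moreover, the separation times are slopes of convex minorants of the walk. Letting the size of the tree tend to infinity, with finitely many sampled points, gives the same relation between the CRT and a Brownian excursion. The theorem then follows from the law of large numbers.

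The outside results that we need are Aldous' limit theorem for Cayley trees, the theorems of Donsker and Vervaat, and the transfer theorem of measure theory. In particular Bertoin's identity in law is a consequence of the proof rather than an ingredient.

We know of two earlier approaches. In \cite{KT24}, $F$ is defined by a recursive exploration of the cut-tree of Bertoin \& Miermont \cite{BM13}. Its continuity is checked case by case, and its law is identified through a recursive characterization which relies on \cite{Ber00,BW17,CJ01}. Part (ii) is deduced from the inversion of the cut-tree transform \cite{ADG19}. Broutin \& Marckert \cite[Theorem 1.5]{BM23} go in the other direction. They build a metric from the convex minorants of a Brownian excursion and from independent uniform variables, and prove that it is a CRT on which the induced cuts are Poissonian. Here no metric has to be built, and the continuity and the law of $F$ come together. Those two papers also describe explicitly the tree in (ii), which is more than the theorem asserts; we do not reprove these descriptions.

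Several of our tools come from earlier work. On a finite tree, $\bef$ is the Prim order, which Broutin \& Marckert \cite{BM16} introduced in the study of coalescents. The use of the convex minorants on all the intervals $[0,v]$ is due to \cite{BM23}, where one also finds the fact, behind Lemma \ref{lem:prim}, that each vertex is attached to a uniform vertex of the block preceding it. Chassaing \& Louchard \cite{CL02} reach Bertoin's construction from parking schemes through the theorems of Donsker and Vervaat, and relate these schemes to random forests; see also \cite{Ber01,MW19}. The approximation of the rain by cuts on a Cayley tree goes back to \cite{AP98}. Our polytope is one of those studied by Stanley \& Pitman \cite{SP02}, and our change of variables is close in spirit to their subdivision indexed by binary trees. What appears to be new is the formula \eqref{eq:hg}, the exact law of its discrete version, and the resulting proof.

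\paragraph{Overview of the paper.}
Section \ref{sec:discrete} contains the facts that we need on convex minorants and the exact computation for Cayley trees. Part (i) of Theorem \ref{thm:main} is proved in Section \ref{sec:limit}, and part (ii) in Section \ref{sec:converse}.

\section{Separation times and convex minorants}\label{sec:discrete}

\subsection{Definitions and classical results}

\paragraph{Measurability.}
Let $p:[0,1]\to\cT$ be the projection given by the excursion which codes $\cT$, so that $\mu$ is the image under $p$ of the Lebesgue measure $\Leb$. Every cut lies on a segment $\seg{\rho,p(q)}$ with $q$ rational. We record $(\cT,\cP)$ through the coding excursion and, for each rational $q$, the locally finite point measure of the heights and times of the cuts on $\seg{\rho,p(q)}$. This makes $(\cT,\cP)$ a random element of a Polish space. Being an infimum over countably many cuts, $\tau(p(s),p(s'))$ is jointly measurable in $(\cT,\cP,s,s')$. Similarly $\bef$, and hence $h$ and $g$, are jointly measurable. Note that \eqref{eq:tau}--\eqref{eq:F} do not depend on the coding.

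\paragraph{Cayley trees and reduced trees.}
Let $T_n$ be uniform among the $n^{n-1}$ rooted trees with vertex set $\{1,\dots,n\}$, and let $X^n_1,X^n_2,\dots$ be independent uniform vertices. Let $X_1,X_2,\dots$ be i.i.d.\ with law $\mu$, conditionally on $(\cT,\cP)$. The \emph{reduced tree} of $m$ points is the subtree spanned by these points and the root. It is described by its shape, a finite rooted tree whose vertices are the root, the $m$ labelled points and the branchpoints, and by the lengths of its branches.

\paragraph{Three classical results.}
Besides Donsker's theorem, we use the following.
\begin{itemize}
\item[(A)] (Aldous \cite[Corollary 22 and Theorem 23]{Ald93}.) Give length $n^{-1/2}$ to the edges of $T_n$. For every $m$, the shape and branch lengths of the reduced tree of $X^n_1,\dots,X^n_m$ converge jointly in law to those of the reduced tree of $X_1,\dots,X_m$. Almost surely, the latter is binary, has leaves $X_1,\dots,X_m$, and has $2m-1$ branches of positive length.
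\item[(B)] (Vervaat \cite{Ver79}.) A standard Brownian bridge $\beta$ almost surely attains its minimum at a unique time $\sigma$, and $(\beta(\sigma+s \bmod 1)-\beta(\sigma))_{0\le s\le1}$ is a standard Brownian excursion.
\item[(C)] (Transfer, \cite[Theorem 6.10]{Kal02} applied to the pair $(\varphi(Y),Y)$.) Let $\varphi:E\to E'$ be a Borel map between Polish spaces and let $Y$ be a random element of $E$. There is a Borel map $\Psi:E'\times[0,1]\to E$ with the following property. If $Z$ has the law of $\varphi(Y)$ and $V$ is an independent uniform variable on $[0,1]$, then $\Psi(Z,V)$ has the law of $Y$, and $\varphi(\Psi(Z,V))=Z$ almost surely.
\end{itemize}

\subsection{Slopes of convex minorants}

For $f\in C[0,1]$ and $0<v\le1$, let $f^v$ be the greatest convex minorant of the restriction of $f$ to $[0,v]$. It is continuous and agrees with $f$ at $0$ and at $v$. For $0\le u<v$, set
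\[
\theta_f(u,v)=\theta_f(v,u)=\text{the right derivative of $f^v$ at $u$},
\]
and let $\theta_f(u,u)=\infty$. As a limit of difference quotients, $\theta_f(u,v)$ is a Borel function of $(f,u,v)$.

\begin{lem}\label{lem:convex}
Let $f\in C[0,1]$.
\begin{itemize}
\item[(i)] For every $v$, we have $\int_0^v\theta_f(u,v)\,\dd u=f(v)-f(0)$.
\item[(ii)] Let $t\ge0$. For almost every $(u,v)$, we have $\theta_f(u,v)>t$ if and only if $u$ and $v$ lie in the same excursion interval of $f_t$.
\item[(iii)] For almost every $(u,v)$, we have $\theta_{f^{(n)}}(u_n,v_n)\to\theta_f(u,v)$ whenever $f^{(n)}\to f$ in $C[0,1]$ and $(u_n,v_n)\to(u,v)$.
\end{itemize}
\end{lem}

\begin{proof}
A continuous convex function is the integral of its right derivative, which gives (i). For the other two assertions, it is enough to fix $v$ and to treat all but countably many $u\in(0,v)$.

(ii) Let $a$ be the minimum of $f_t$ on $[0,v]$, and let $r$ be the last point of $[0,v]$ where it is attained. Then $r$ is the last point of $[0,v]$ where $f_t$ equals its running minimum. So $u$ and $v$ lie in the same excursion interval if and only if $u>r$. The greatest convex minorant of $f_t$ on $[0,v]$ is $c(s)=f^v(s)-ts$. It satisfies $c\ge a$ and $c(r)=a$. Also $c>a$ on $(r,v]$, because for each $r'\in(r,v)$ the line $a+\varepsilon(s-r')$ lies below $f_t$ on $[0,v]$ when $\varepsilon>0$ is small. Hence the right derivative $\theta_f(u,v)-t$ of $c$ at $u$ is nonpositive if $u<r$ and positive if $u>r$.

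(iii) Suppose that $f^v$ is differentiable at $u$. Let $c_n$ be the greatest convex minorant of $s\mapsto f^{(n)}(v_ns)$ on $[0,1]$. Taking the convex minorant is $1$-Lipschitz for the uniform norm, so $c_n$ converges uniformly to $s\mapsto f^v(vs)$. With $s_n=u_n/v_n$ and $\delta>0$ small, convexity gives, for large $n$,
\[
\frac{c_n(s_n)-c_n(s_n-\delta)}{\delta}\le v_n\,\theta_{f^{(n)}}(u_n,v_n)\le\frac{c_n(s_n+\delta)-c_n(s_n)}{\delta}.
\]
Let $n\to\infty$ and then $\delta\to0$.
\end{proof}

\subsection{An exact coupling for Cayley trees}

Fix $n\ge2$ and give the edges of $T_n$ independent uniform marks in $(0,1)$, which we may assume distinct. Let $\tau_n(x,y)$ be the smallest mark on the path from $x$ to $y$, with $\tau_n(x,x)=\infty$, and define $\bef$ from $\tau_n$ as in \eqref{eq:tau}.

We list the vertices in \emph{Prim order}. Let $x_0$ be the root. For $1\le k\le n-1$, among the edges with exactly one endpoint in $\{x_0,\dots,x_{k-1}\}$, choose the one with the largest mark. Call it edge $k$, and denote its mark by $w_k$ and its new endpoint by $x_k$. Its other endpoint is the parent $x_{\pi(k)}$ of $x_k$. Finally set $w_0=0$ and
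\[
b_k=\max\{0\le j<k: w_j<w_k\},\qquad 1\le k\le n-1.
\]

\begin{lem}\label{lem:prim}
\leavevmode
\begin{itemize}
\item[(i)] The vector $w=(w_1,\dots,w_{n-1})$ has density $n!\,n^{1-n}\prod_{k=1}^{n-1}(k-b_k)$ on $(0,1)^{n-1}$.
\item[(ii)] For $0\le i<k\le n-1$, we have $x_i\bef x_k$ and $\tau_n(x_i,x_k)=\min(w_{i+1},\dots,w_k)$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Any enumeration $(x_k)$ of $\{1,\dots,n\}$, indices $\pi(k)<k$ and distinct marks $w_k$ describe a marked rooted tree. The enumeration is its Prim order exactly when each edge $k$ has a smaller mark than the edges chosen while it is available, that is, when $w_j>w_k$ for all $\pi(k)<j<k$. This condition reads
\begin{equation}\label{eq:parent}
b_k\le\pi(k)<k,\qquad 1\le k\le n-1.
\end{equation}
A given vector $w$ therefore arises from exactly $n!\prod_k(k-b_k)$ marked trees. Each unmarked tree has probability $n^{1-n}$. Given this tree, the marks are uniform on the cube, and $w$ is obtained from them by a permutation which depends only on their relative order. The formula follows.

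(ii) Suppose that $w_j>w_a$ for all $a<j\le a'$. Then $\pi(j)\ge b_j\ge a$ for these $j$, so the edges $a+1,\dots,a'$ form a subtree with vertices $x_a,\dots,x_{a'}$ and root $x_a$. Now let $w_m=\min(w_{i+1},\dots,w_k)$, so that $b_m\le i<m\le k$. Apply the observation to $(a,a')=(b_m,m-1)$ and to $(a,a')=(m,k)$. We get two disjoint subtrees, the first containing $x_i$ and the second $x_k$, in which all marks exceed $w_m$. By \eqref{eq:parent}, edge $m$ joins a vertex of the first to the root $x_m$ of the second. So edge $m$ lies on the path from $x_i$ to $x_k$ and carries its smallest mark. Since $x_m$ is an ancestor of $x_k$, this edge lies between $x_i\wedge x_k$ and $x_k$, whence $x_i\bef x_k$.
\end{proof}

The discrete version of $g$ is thus
\[
S_k=\sum_{x\bef x_k}\tau_n(x,x_k)=\sum_{l=1}^k\min(w_l,\dots,w_k),\qquad 0\le k\le n-1.
\]
Set $S_n=0$, and let $F^{(n)}\in C[0,1]$ interpolate linearly the values $F^{(n)}(k/n)=S_k/\sqrt n$. The next proposition is the main step of the proof.

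\begin{prop}\label{prop:discrete}
\leavevmode
\begin{itemize}
\item[(i)] For $0\le i<k\le n-1$, we have $\sqrt n\,\tau_n(x_i,x_k)=\theta_{F^{(n)}}(i/n,k/n)$.
\item[(ii)] The vector $(S_1,\dots,S_{n-1})$ is uniform on
\[
\Delta_n=\{s\in\R^{n-1}: 0<s_k<s_{k-1}+1\text{ for }1\le k\le n-1\},\qquad\text{where } s_0=0.
\]
\item[(iii)] As $n\to\infty$, $F^{(n)}$ converges in law in $C[0,1]$ to a standard Brownian excursion.
\end{itemize}
\end{prop}

\begin{proof}
(i) For $0\le j\le k$ let $c(j)=\sum_{l=1}^j\min(w_l,\dots,w_k)$, and interpolate $c$ and $S$ linearly. The slope of $c$ on $[i,i+1]$ is $\min(w_{i+1},\dots,w_k)=\tau_n(x_i,x_k)$, which is nondecreasing in $i$. So $c$ is convex. Clearly $c\le S$, with equality at $0$ and $k$. If the slope changes at $j$, then $w_j=\min(w_j,\dots,w_k)$, and so $c(j)=S_j$. Thus $c$ touches $S$ at both ends of each of its linear pieces, and it is the greatest convex minorant of $S$ on $[0,k]$. Passing from $S$ to $F^{(n)}$ multiplies slopes by $\sqrt n$.

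(ii) Fix $w_1,\dots,w_{k-1}$. As $w_k$ runs from $0$ to $1$, the sum $S_k$ increases continuously and strictly from $0$ to $S_{k-1}+1$. Hence $w\mapsto(S_1,\dots,S_{n-1})$ is a bijection from $(0,1)^{n-1}$ onto $\Delta_n$. On each region where the relative order of the $w_k$ is fixed, this map is linear and triangular. The terms of $S_k$ equal to $w_k$ are those with $b_k<l\le k$, so the Jacobian is
\[
\prod_{k=1}^{n-1}\frac{\partial S_k}{\partial w_k}=\prod_{k=1}^{n-1}(k-b_k).
\]
By Lemma \ref{lem:prim} (i), $(S_1,\dots,S_{n-1})$ has the constant density $n!\,n^{1-n}$ on $\Delta_n$.

(iii) This is the usual cyclic shift argument. Let $(\Gamma_k)_{k\ge0}$ be the partial sums of i.i.d.\ exponential variables with mean $1$. Set $W_k=k-\Gamma_k$ and
\[
B_k=k-\frac{n\Gamma_k}{\Gamma_n}=\frac{n}{\Gamma_n}\Big(W_k-\frac knW_n\Big),\qquad 0\le k\le n.
\]
The variables $n\Gamma_k/\Gamma_n$, $1\le k\le n-1$, are uniform order statistics on $(0,n)$. So $B$ is uniform on the set of paths from $0$ to $0$ whose $n$ increments are all smaller than $1$, and $\Delta_n$ consists of those paths which are positive at times $1,\dots,n-1$. Cyclic shifts of the increments preserve the law of $B$. Almost surely $B_0,\dots,B_{n-1}$ are distinct, so exactly one of the $n$ shifts lies in $\Delta_n$, namely the shift $B^*$ which starts at the minimum. Thus $\PP(B^*\in A)=n\,\PP(B\in A)$ for every Borel set $A\subset\Delta_n$, and $B^*$ has the law of $S$ by (ii).

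By Donsker's theorem and since $\Gamma_n/n\to1$, the interpolated path $(B_{ns}/\sqrt n)_{0\le s\le1}$ converges in law to a standard Brownian bridge. Shifting a bridge at its minimum is continuous at every bridge with a unique minimum, so (B) concludes the proof.
\end{proof}

\section{From the Aldous--Pitman fragmentation to the excursion}\label{sec:limit}

\subsection{The separation times of a random sample}

\begin{prop}\label{prop:array}
Let $\be$ be a standard Brownian excursion and let $(U_i)_{i\ge1}$ be i.i.d.\ uniform variables on $[0,1]$, independent of $\be$. Then
\begin{equation}\label{eq:array}
\big(\tau(X_i,X_j),\,\ind{X_i\bef X_j}\big)_{i\ne j}\ \overset{(d)}{=}\ \big(\theta_{\be}(U_i,U_j),\,\ind{U_i<U_j}\big)_{i\ne j}.
\end{equation}
\end{prop}

\begin{proof}
Take the vertices $X^n_i$ independent of the marked tree, and put $U^n_i=k/n$ when $X^n_i=x_k$. By Lemma \ref{lem:prim} (ii) and Proposition \ref{prop:discrete} (i),
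\begin{equation}\label{eq:arrayn}
\big(\sqrt n\,\tau_n(X^n_i,X^n_j),\,\ind{X^n_i\bef X^n_j}\big)_{i\ne j}=\big(\theta_{F^{(n)}}(U^n_i,U^n_j),\,\ind{U^n_i<U^n_j}\big)_{i\ne j}.
\end{equation}
We restrict to $i,j\le m$ and show that each side converges in law to the corresponding side of \eqref{eq:array}.

Given the marked tree, the $U^n_i$ are independent and uniform on $\{0,1/n,\dots,(n-1)/n\}$. Hence $(F^{(n)},U^n_1,\dots,U^n_m)$ converges in law to $(\be,U_1,\dots,U_m)$, by Proposition \ref{prop:discrete} (iii). Lemma \ref{lem:convex} (iii) and the continuous mapping theorem give the convergence of the right-hand side.

For the left-hand side, attach to each branch of the reduced tree of $X^n_1,\dots,X^n_m$ a time, equal to $\sqrt n$ times its smallest mark. Given the reduced tree, these times are independent. For a branch with $\ell_n\sim\ell\sqrt n$ edges, the time exceeds $t$ with probability $(1-t/\sqrt n)^{\ell_n}\to e^{-\ell t}$. By (A), the shape and these times converge jointly in law to the shape of the reduced tree of $X_1,\dots,X_m$ and the times of the first cuts on its branches. In both trees, the array is obtained from the shape and the times by the same rule: one takes minima along paths, and compares minima along two edge-disjoint paths. This rule is continuous wherever the times are distinct, which holds almost surely in the limit.
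\end{proof}

\subsection{The function $F$ exists and is a Brownian excursion}

\begin{prop}\label{prop:F}
Almost surely, there is a unique $F\in C[0,1]$ satisfying \eqref{eq:F}. It is almost surely equal to a Borel function $F_{(\cT,\cP)}$ of $(\cT,\cP)$, and it is a standard Brownian excursion. Moreover, almost surely, the image of $\mu$ under $h$ is $\Leb$ and
\begin{equation}\label{eq:slopes}
\tau(x,y)=\theta_F(h(x),h(y))\qquad\text{for $\mu\otimes\mu$-almost every }(x,y).
\end{equation}
\end{prop}

\begin{proof}
By Proposition \ref{prop:array} and (C), after adding an independent uniform variable to the probability space, we can construct $(\be,(U_i)_{i\ge1})$ so that the two arrays in \eqref{eq:array} are almost surely equal. Fix $j$ and average over $i$. We apply the law of large numbers for nonnegative variables, conditionally on $(\cT,\cP,X_j)$ for the first array and conditionally on $(\be,U_j)$ for the second. Almost surely,
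\begin{align*}
h(X_j)&=\lim_{N\to\infty}\frac1N\sum_{i\le N,\,i\ne j}\ind{X_i\bef X_j}=U_j,\\
g(X_j)&=\lim_{N\to\infty}\frac1N\sum_{i\le N,\,i\ne j}\tau(X_i,X_j)\,\ind{X_i\bef X_j}=\int_0^{U_j}\theta_{\be}(u,U_j)\,\dd u=\be(U_j),
\end{align*}
where the last equality is Lemma \ref{lem:convex} (i).

The empirical measures of the pairs $(h(X_j),g(X_j))=(U_j,\be(U_j))$ almost surely converge both to the image of $\mu$ under $(h,g)$ and to the image of $\Leb$ under $u\mapsto(u,\be(u))$. These two measures therefore coincide. In other words, $h$ sends $\mu$ to $\Leb$, and $F=\be$ satisfies \eqref{eq:F}. Any continuous solution of \eqref{eq:F} then satisfies
\[
\int_0^sF(u)\,\dd u=\int_{\cT}g(y)\,\ind{h(y)\le s}\,\mu(\dd y),\qquad 0\le s\le1.
\]
The right-hand side is a measurable function of $(\cT,\cP)$. Differentiating in $s$ shows that $F$ is unique and is almost surely equal to a Borel function of $(\cT,\cP)$.

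Finally, $\tau(X_1,X_2)=\theta_{\be}(U_1,U_2)=\theta_F(h(X_1),h(X_2))$ almost surely. Conditioning on $(\cT,\cP)$ gives \eqref{eq:slopes}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main} (i)}

Since \eqref{eq:slopes} does not involve $t$, it identifies the two fragmentations at all times at once.

\begin{proof}[Proof of Theorem \ref{thm:main} (i)]
Two points $x,y$ lie in the same component of $\cT\setminus\cP_t$ if and only if $\seg{x,y}\cap\cP_t=\emptyset$. Almost surely, for $\mu\otimes\mu$-almost every $(x,y)$, the segment $\seg{x,y}$ receives finitely many cuts in each bounded time interval, and the condition is then equivalent to $\tau(x,y)>t$. Fix a realization for which this property and the almost sure conclusions of Proposition \ref{prop:F} hold. The rest of the argument is deterministic.

Let $t\ge0$ be arbitrary. We combine \eqref{eq:slopes}, Lemma \ref{lem:convex} (ii) and the fact that $h$ sends $\mu$ to $\Leb$. For $\mu\otimes\mu$-almost every $(x,y)$, the points $x$ and $y$ lie in the same component of $\cT\setminus\cP_t$ if and only if $h(x)$ and $h(y)$ lie in the same excursion interval of $F_t$.

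Let $\mu_t(x)$ be the mass of the component containing $x$, and let $\ell_t(u)$ be the length of the excursion interval containing $u$, each being $0$ if there is none. Integrating over $y$ gives $\mu_t(x)=\ell_t(h(x))$ for $\mu$-almost every $x$. Hence, for every $a>0$,
\begin{align*}
a\cdot\#\{\text{components of mass }a\}&=\mu\{x:\mu_t(x)=a\}=\Leb\{u:\ell_t(u)=a\}\\
&=a\cdot\#\{\text{excursion intervals of length }a\}.
\end{align*}
The two ranked sequences are therefore equal.
\end{proof}

\begin{rk}\label{rk:pacman}
Although the proof does not need it, let us compare $F$ with the function of \cite{KT24}. Take a $\mu$-typical point $y$, set $c_0=\rho$, and let $(c_k,t_k)$ be the first cut to fall strictly between $c_{k-1}$ and $y$. Then $x\bef y$ exactly when the first cut on $\seg{x,y}$ is one of the $c_k$, $k\ge1$. The points $x$ for which it is $c_k$ form the component of $\cT\setminus\cP_{t_k}$ which contains the open segment from $c_{k-1}$ to $c_k$. If $m_k$ is the mass of this component, then
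\[
h(y)=\sum_{k\ge1}m_k,\qquad g(y)=\sum_{k\ge1}t_km_k.
\]
These are the formulas which define the ``Pac-Man'' function in \cite[Section 3.5]{KT24}. The two functions thus agree almost everywhere, and hence everywhere since both are continuous.
\end{rk}

\section{From the excursion back to the tree and its rain}\label{sec:converse}

It remains to sample $(\cT,\cP)$ from its conditional law given $F_{(\cT,\cP)}$.

\begin{proof}[Proof of Theorem \ref{thm:main} (ii)]
Apply (C) with $Y$ a Brownian CRT with Poissonian rain and with $\varphi$ the Borel map $(\cT,\cP)\mapsto F_{(\cT,\cP)}$. By Proposition \ref{prop:F}, $\be$ has the law of $\varphi(Y)$. Therefore $(\cT,\cP)=\Psi(\be,V_1)$ is a Brownian CRT with Poissonian rain, it is a measurable function of $(\be,V_1)$, and $F_{(\cT,\cP)}=\be$ almost surely.
\end{proof}

\end{document}
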